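\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the first order expansion for the transmission eigenvalues of periodic scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cakoni and Moskow expressed the first order correction to a simple transmission eigenvalue of an $\epsilon$-periodic scatterer in terms of a boundary corrector, with remainder $O(\epsilon^2)$. We give a short proof of this expansion, based on one elementary lemma about oscillatory integrals. No higher order correctors and no a priori bounds on the boundary corrector are needed. The coefficient in the original statement has to be amended: we prove the expansion with the correct coefficient, and show by an example that the printed one fails. The result holds for bounded measurable coefficients, $C^2$ domains, and eigenfunctions in $H^4$ rather than $H^5$.
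\end{abstract}

\section{Introduction}
An inhomogeneity supported in a bounded domain $D\subset\mathbb R^d$ can be invisible to an incident wave only at special frequencies. If $n_\epsilon$ is the refractive index and $\tau$ the squared wave number, invisibility requires a nontrivial solution of
\begin{equation}\label{tep}
\Delta w+\tau n_\epsilon w=0,\quad \Delta v+\tau v=0\quad\text{in }D,\qquad w,v\in L^2(D),\quad w-v\in H^2_0(D).
\end{equation}
Such values of $\tau$ are the transmission eigenvalues; see \cite{CCH} for their use in inverse scattering, and \cite{PS,CGH} for the existence of real ones.

\medskip\noindent
We are concerned with periodic media, $n_\epsilon(x)=n(x/\epsilon)$. Cakoni, Haddar and Harris \cite{CHH} proved that the real eigenvalues converge, as $\epsilon\to0$, to those of the medium whose index is the cell average $\bar n$. Cakoni and Moskow \cite{CM} found that the next term is governed by a boundary corrector $\theta_\epsilon$, as it is for second order Dirichlet eigenvalues \cite{SV,MV}. For a simple homogenized eigenvalue $\tau_0$ with normalized eigenfunction $\phi\in H^5(D)$, their main result \cite[Theorem 2]{CM} reads, in the notation of Section \ref{sec:problem},
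\begin{equation}\label{printed}
\tau_\epsilon=\tau_0+\epsilon\,\frac{\tau_0^2(1-\bar n)\langle\theta_\epsilon,\phi\rangle}{N}+O(\epsilon^2),
\qquad N=\bar n-3-2\tau_0\bar n\langle L^{-1}\phi,\phi\rangle,
\end{equation}
provided $N\ne0$. Their argument carries a two-scale expansion to third order and bounds two boundary correctors by means of traces in negative order spaces. It then applies a nonlinear version of Osborn's perturbation theorem \cite{Os,Mo}. We know of no other treatment.

\medskip\noindent
Formula \eqref{printed} is false as it stands, and Appendix \ref{app:example} gives a counterexample on the disk. The main reason is that the corrector must be tested against the adjoint eigenfunction, which is $-\Delta\phi$ and not $\phi$. What we prove, for the same corrector and with the same remainder, is
\begin{equation}\label{main}
\tau_\epsilon=\tau_0+\epsilon\,\frac{\tau_0^2(1-\bar n)\langle\theta_\epsilon,-\Delta\phi\rangle}{K}+O(\epsilon^2),
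\qquad K=(\bar n+1)\|\nabla\phi\|^2-2\tau_0\bar n,
\end{equation}
provided $K\neq0$. This proviso says exactly that $\tau_0$ is algebraically simple.

\medskip\noindent
The proof rests on two observations. First, the relevant solution operators are self-adjoint in $H^1_0(D)$, and their difference is given exactly by one integral against $n_\epsilon-\bar n$. Second, a single estimate for integrals of this type yields both the convergence of the operators in norm and the identification of the first order term with $\theta_\epsilon$. The eigenvalue is then the zero of a scalar analytic function.

\medskip\noindent
We take the fourth order formulation from \cite{CGH}, and the corrector and the second order system from \cite{CM}, but we use no result of \cite{CM}. Passing from an $O(\epsilon^{1/2})$ energy estimate to an $O(\epsilon)$ operator estimate by duality is a known idea; see Suslina \cite{Su}, and Niu, Shen and Xu \cite{NSX} for higher order systems. Here the form of the operator reduces this step to a few lines, without smoothing operators. The reduction to a scalar equation is the classical one of Lyapunov and Schmidt.

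\section{Description of problem}\label{sec:problem}
Let $D\subset\mathbb R^d$, $d\le3$, be a bounded $C^2$ domain. Let $n\in L^\infty(\mathbb R^d)$ be periodic with cell $Y=[0,1]^d$ and satisfy $n-1\ge c>0$. For periodic $b$ we write $b_\epsilon(x)=b(x/\epsilon)$, $0<\epsilon\le1$, and we set
\[
n_0=\bar n=\int_Yn,\qquad m=n-\bar n,\qquad P=\Delta+\tau .
\]
The pairing $\langle f,g\rangle=\int_Dfg$ is bilinear, a star denotes complex conjugation, and $\|\cdot\|$ is the norm of $L^2(D)$. Constants do not depend on $\epsilon$. For $\epsilon\ge0$ define
\[
\mathcal A_{\tau,\epsilon}(u,\psi)=\Big\langle\frac{Pu}{n_\epsilon-1},P\psi\Big\rangle+\tau^2\langle u,\psi\rangle,
\qquad \mathcal B(u,\psi)=\int_D\nabla u\cdot\nabla\psi .
\]
For $\tau\ne0$ the substitutions $u=w-v$ and $w=-Pu/(\tau(n_\epsilon-1))$ make \eqref{tep} equivalent to finding $u\in H^2_0(D)$ with
\begin{equation}\label{var}
\mathcal A_{\tau,\epsilon}(u,\psi)=\tau\mathcal B(u,\psi)\qquad\text{for all }\psi\in H^2_0(D).
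\end{equation}
Fix an eigenvalue $\tau_0>0$ of \eqref{var} for $\epsilon=0$, and a real eigenfunction $\phi$ with $\|\phi\|=1$. The operator $L:H^2_0(D)\to H^{-2}(D)$ in \eqref{printed} is the one defined by $\mathcal A_{\tau_0,0}$.

We work in $X=H^1_0(D)$, with inner product $\mathcal B(f,g^*)$. Since $\|\Delta u\|\le\|(\Delta+\tau_0)u\|+\tau_0\|u\|$, the forms $\mathcal A_{\tau_0,\epsilon}(u,\psi^*)$ are coercive on $H^2_0(D)$ uniformly in $\epsilon$. This remains true for $\tau$ in a small complex disk $U$ about $\tau_0$, which we shrink when necessary. The problem
\begin{equation}\label{T}
\mathcal A_{\tau,\epsilon}(T_\epsilon f,\psi)=\mathcal B(f,\psi)\qquad\text{for all }\psi\in H^2_0(D)
\end{equation}
therefore defines operators $T_\epsilon=T_\epsilon(\tau):X\to H^2_0(D)$ which are uniformly bounded and analytic in $\tau\in U$. They are compact on $X$, and
\[
\mathcal B(T_\epsilon f,g)=\mathcal A_{\tau,\epsilon}(T_\epsilon f,T_\epsilon g)=\mathcal B(f,T_\epsilon g),
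\]
so they are self-adjoint on $X$ for real $\tau$. Problem \eqref{var} becomes
\[
M_\epsilon(\tau)u=0,\qquad M_\epsilon(\tau):=I-\tau T_\epsilon(\tau).
\]
A real eigenvalue $\tau$ is \emph{simple} if the kernel is spanned by one real function $u$. It is \emph{algebraically simple} if, in addition, $M_\epsilon'(\tau)u$ is not in the range of $M_\epsilon(\tau)$, that is, if $\mathcal B(M_\epsilon'(\tau)u,u)\ne0$.

Next we recall the boundary corrector. If $b$ is bounded and periodic with mean zero, the periodic solutions of $\Delta\gamma=b$ lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$, and hence in $C^1$. Let $\beta$ be the mean zero periodic solution of $\Delta\beta=m$. For $\phi\in H^4(D)$ set
\[
v_0=\frac{(\Delta+\tau_0)\phi}{\tau_0(\bar n-1)},\qquad u^{(2)}=\beta_\epsilon v_0\in H^2(D).
\]
The corrector $\theta_\epsilon$, called $\theta^{(2)}_\epsilon$ in \cite{CM}, is defined by
\begin{equation}\label{theta}
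\theta_\epsilon+\epsilon u^{(2)}\in H^2_0(D),\qquad \mathcal A_{\tau_0,\epsilon}(\theta_\epsilon,\psi)=0\quad\text{for all }\psi\in H^2_0(D).
\end{equation}

Finally, we will use the elliptic estimate
\begin{equation}\label{reg}
\|\Delta u\|_{H^1(D)}\le C\|\Delta^2u\|_{H^{-1}(D)}\qquad\text{if }u\in H^2_0(D)\text{ and }\Delta^2u\in H^{-1}(D).
\end{equation}
It is classical for smooth domains \cite[Chapter 2]{LM}. Appendix \ref{app:reg} checks that a $C^2$ boundary is enough.

\section{Operator convergence}
Throughout this section $b$ is any bounded periodic function with mean zero, and constants may depend on $b$.

\subsection{Oscillatory integrals}
\begin{lemma}\label{lem:osc}
Let $g,h\in H^1(D)$, and let $\eta,\Delta\eta\in L^2(D)$. Then
\begin{align}
|\langle b_\epsilon h,g\rangle|&\le C\epsilon\,\|h\|_{H^1}\|g\|_{H^1},\label{osc1}\\
|\langle b_\epsilon\eta,g\rangle|&\le C\epsilon^{1/2}\big(\|\eta\|+\|\Delta\eta\|\big)\|g\|_{H^1}.\label{osc2}
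\end{align}
\end{lemma}
\begin{proof}
We have $b_\epsilon=\epsilon\operatorname{div}(\Gamma_\epsilon)$, where $\Gamma=\nabla\gamma$ is continuous and periodic. The divergence theorem and the trace inequality $\|g\|_{L^2(\partial D)}\le C\|g\|_{H^1}$ give \eqref{osc1}.

For \eqref{osc2}, let $\rho(x)=\operatorname{dist}(x,\partial D)$. Since $\eta\in H^2_{\rm loc}(D)$, we may use the cutoff $\zeta=(\rho-s)_+$, $s>0$, in Caccioppoli's identity
\[
\|\nabla(\zeta\eta)\|^2=\|\eta\nabla\zeta\|^2-\operatorname{Re}\langle\zeta^2\eta^*,\Delta\eta\rangle .
\]
Letting $s\to0$ shows that $\rho\eta\in H^1_0(D)$ and $\|\nabla(\rho\eta)\|\le C(\|\eta\|+\|\Delta\eta\|)$. Now put $G=g/(\rho+\epsilon)$, so that $\rho|\nabla G|\le|\nabla g|+|G|$. The standard boundary strip inequality $\int_{\{\rho<t\}}|g|^2\le Ct\|g\|_{H^1}^2$ gives
\[
\|G\|^2=\int_0^\infty\frac{2}{(t+\epsilon)^3}\int_{\{\rho<t\}}|g|^2\,dx\,dt\le C\epsilon^{-1}\|g\|_{H^1}^2 .
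\]
Write $g=\epsilon G+\rho G$ and integrate by parts in the second term:
\[
\langle b_\epsilon\eta,g\rangle=\epsilon\int_D\Big(b_\epsilon\eta G-\Gamma_\epsilon\cdot\big(G\nabla(\rho\eta)+\eta\rho\nabla G\big)\Big).
\]
The Cauchy--Schwarz inequality yields \eqref{osc2}.
\end{proof}

\subsection{Norm estimates}
For $f\in X$ and $\epsilon\ge0$ let $v_\epsilon^f=PT_\epsilon f/(n_\epsilon-1)$. Then \eqref{T} is the system
\begin{equation}\label{system}
PT_\epsilon f=(n_\epsilon-1)v^f_\epsilon,\qquad Pv^f_\epsilon+\tau^2T_\epsilon f=-\Delta f .
\end{equation}
For $\epsilon=0$ this gives $\Delta^2T_0f=-(\bar n-1)\Delta f-(2\tau\Delta+\bar n\tau^2)T_0f$, so by \eqref{reg}
\begin{equation}\label{v0}
\|v_0^f\|_{H^1}\le C\|f\|_X .
\end{equation}
From \eqref{T} and symmetry we also have, for $f,g\in X$, the exact identity
\begin{equation}\label{identity}
\mathcal B\big((T_\epsilon-T_0)f,g\big)=(\mathcal A_{\tau,0}-\mathcal A_{\tau,\epsilon})(T_\epsilon f,T_0g)=\langle m_\epsilon v^f_\epsilon,v^g_0\rangle .
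\end{equation}

\begin{proposition}\label{prop:norm}
Uniformly for $\tau\in U$, $f\in X$ and $g\in H^1(D)$,
\begin{equation}\label{key}
|\langle b_\epsilon v^f_\epsilon,g\rangle|\le C\epsilon\|f\|_X\|g\|_{H^1}.
\end{equation}
Consequently $\|T_\epsilon(\tau)-T_0(\tau)\|_{X\to X}\le C\epsilon$.
\end{proposition}
\begin{proof}
Let $z=(T_\epsilon-T_0)f\in H^2_0(D)$ and $\eta=v^f_\epsilon-v^f_0$. By \eqref{system},
\[
Pz=(n_\epsilon-1)\eta+m_\epsilon v_0^f,\qquad P\eta=-\tau^2z .
\]
Multiply the first equation by $\eta^*$, integrate by parts, and use the second:
\begin{equation}\label{energy}
\int_D(n_\epsilon-1)|\eta|^2+(\tau^*)^2\|z\|^2-(\tau-\tau^*)\langle z,\eta^*\rangle=-\langle m_\epsilon\eta^*,v_0^f\rangle .
\end{equation}
For $U$ small, the real part of the left side is at least a fixed positive multiple of $(\|\eta\|+\|z\|)^2$. Since $\|\Delta\eta\|\le C(\|\eta\|+\|z\|)$, estimates \eqref{osc2} and \eqref{v0} bound the right side by $C\epsilon^{1/2}(\|\eta\|+\|z\|)\|f\|_X$. Hence
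\begin{equation}\label{eta}
\|\eta\|+\|\Delta\eta\|\le C\epsilon^{1/2}\|f\|_X .
\end{equation}
Now write $v^f_\epsilon=v_0^f+\eta$, and apply \eqref{osc1} to $v_0^f$ and \eqref{osc2} to $\eta$. This proves \eqref{key}. The operator bound follows from \eqref{identity}, \eqref{key} and \eqref{v0}.
\end{proof}

\noindent
The same estimate, with $\nabla\beta$ in place of $m$, identifies the first order term.

\begin{proposition}\label{prop:corr}
If $\phi\in H^4(D)$ and $\tau=\tau_0$, then $\|(T_\epsilon-T_0)\phi-\epsilon\theta_\epsilon\|\le C\epsilon^2$.
\end{proposition}
\begin{proof}
Since $T_0\phi=\phi/\tau_0$, we have $v_0^\phi=v_0\in H^2(D)$. Put $c_\epsilon=\epsilon^2\beta_\epsilon v_0$, so that $\|c_\epsilon\|\le C\epsilon^2$ and
\begin{equation}\label{Pc}
Pc_\epsilon=m_\epsilon v_0+2\epsilon(\nabla\beta)_\epsilon\cdot\nabla v_0+\epsilon^2\beta_\epsilon Pv_0 .
\end{equation}
For $f\in X$, take $\psi=\epsilon\theta_\epsilon+c_\epsilon$ in \eqref{T} and $\psi=T_\epsilon f$ in \eqref{theta}. This gives
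\[
\mathcal B(f,\epsilon\theta_\epsilon+c_\epsilon)=\mathcal A_{\tau_0,\epsilon}(T_\epsilon f,c_\epsilon)=\langle v^f_\epsilon,Pc_\epsilon\rangle+O(\epsilon^2)\|f\|_X .
\]
By \eqref{identity} and symmetry, the first term of \eqref{Pc} contributes $\mathcal B(f,(T_\epsilon-T_0)\phi)$. The second contributes $O(\epsilon^2)\|f\|_X$, by \eqref{key} with $b=\partial_i\beta$ and $g=\partial_iv_0$. So does the third, since $\|v^f_\epsilon\|\le C\|f\|_X$. As $f$ is arbitrary,
\[
\|(T_\epsilon-T_0)\phi-\epsilon\theta_\epsilon-c_\epsilon\|_X\le C\epsilon^2,
\]
and Poincar\'e's inequality finishes the proof.
\end{proof}

\noindent
In particular $\|\theta_\epsilon\|\le C$. This bound is the longest step in \cite{CM}; here it is a by-product.

\section{Transmission eigenvalue expansions}
\begin{theorem}\label{thm}
Let $D$ and $n$ be as in Section \ref{sec:problem}. Let $\tau_0>0$ be a simple transmission eigenvalue for the index $\bar n$, with real eigenfunction $\phi\in H^4(D)$, $\|\phi\|=1$. Suppose that
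\[
K=(\bar n+1)\|\nabla\phi\|^2-2\tau_0\bar n\ne0,
\]
or equivalently that $\tau_0$ is algebraically simple. Then for all small $\epsilon$ the medium $n(x/\epsilon)$ has exactly one transmission eigenvalue $\tau_\epsilon$ in a fixed neighborhood of $\tau_0$. It is real, positive and algebraically simple, and
\[
\tau_\epsilon=\tau_0+\epsilon\,\frac{\tau_0^2(1-\bar n)\langle\theta_\epsilon,-\Delta\phi\rangle}{K}+O(\epsilon^2).
\]
\end{theorem}
\begin{proof}
Differentiate $\mathcal A_{\tau,0}(\tau T_0(\tau)\phi,\phi)=\tau\|\nabla\phi\|^2$ at $\tau_0$ and use \eqref{var}. We obtain
\begin{equation}\label{deriv}
-\tau_0\,\mathcal B(M_0'(\tau_0)\phi,\phi)=\|\nabla\phi\|^2-\frac{2(\tau_0-\|\nabla\phi\|^2)}{\bar n-1}-2\tau_0=\frac{K}{\bar n-1},
\end{equation}
which proves the stated equivalence.

Let $\Pi$ be the orthogonal projection of $X$ onto the span of $\phi$. By the Fredholm alternative, $M_0(\tau_0)+\Pi$ has a bounded self-adjoint inverse $R$, and $R\phi=\phi$. Put $E=M_0(\tau_0)-M_\epsilon(\tau)$. By Proposition \ref{prop:norm} and Cauchy's estimate, $M_\epsilon-M_0$ and its $\tau$-derivative are $O(\epsilon)$ near $\tau_0$. Thus, in operator norm,
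\begin{equation}\label{E}
E=\tau_0(T_\epsilon-T_0)(\tau_0)-(\tau-\tau_0)M_0'(\tau_0)+O(\epsilon^2+|\tau-\tau_0|^2).
\end{equation}
For small $\epsilon$ and $|\tau-\tau_0|$, the Neumann series therefore defines analytic functions
\[
u(\tau)=(M_\epsilon(\tau)+\Pi)^{-1}\phi=\phi+RE\phi+O(\|E\|^2),\qquad F_\epsilon(\tau)=\mathcal B(u(\tau)-\phi,\phi).
\]
Any element of the kernel of $M_\epsilon(\tau)$ is mapped by $M_\epsilon(\tau)+\Pi$ to a multiple of $\phi$, so it is a multiple of $u(\tau)$. Moreover
\begin{equation}\label{Mu}
M_\epsilon(\tau)u(\tau)=\phi-\Pi u(\tau)=-F_\epsilon(\tau)\,\phi/\|\phi\|_X^2 .
\end{equation}
Hence the eigenvalues near $\tau_0$ are exactly the zeros of $F_\epsilon$, and their eigenspaces are one dimensional.

Let $S_\epsilon=\mathcal B((T_\epsilon-T_0)(\tau_0)\phi,\phi)=O(\epsilon)$. Since $\mathcal B(RE\phi,\phi)=\mathcal B(E\phi,\phi)$, formulas \eqref{deriv} and \eqref{E} give
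\begin{equation}\label{F}
F_\epsilon(\tau)=\tau_0S_\epsilon+\frac{K}{\tau_0(\bar n-1)}(\tau-\tau_0)+O(\epsilon^2+|\tau-\tau_0|^2).
\end{equation}
For suitable constants $C_0$ and $r_0$, the middle term dominates the rest when $C_0\epsilon\le|\tau-\tau_0|\le r_0$. By Rouch\'e's theorem $F_\epsilon$ has exactly one zero $\tau_\epsilon$ in $|\tau-\tau_0|<r_0$, counted with multiplicity, and $|\tau_\epsilon-\tau_0|<C_0\epsilon$. This zero is real because $F_\epsilon(\tau^*)=F_\epsilon(\tau)^*$, and so it is positive. Differentiating \eqref{Mu} and pairing with $u=u(\tau_\epsilon)$ gives $\mathcal B(M_\epsilon'(\tau_\epsilon)u,u)=-F_\epsilon'(\tau_\epsilon)\ne0$, so $\tau_\epsilon$ is algebraically simple. Finally, \eqref{F} at $\tau=\tau_\epsilon$ reads
\begin{equation}\label{shift}
\tau_\epsilon-\tau_0=\frac{\tau_0^2(1-\bar n)}{K}\,S_\epsilon+O(\epsilon^2),
\end{equation}
and $S_\epsilon=\langle(T_\epsilon-T_0)\phi,-\Delta\phi\rangle=\epsilon\langle\theta_\epsilon,-\Delta\phi\rangle+O(\epsilon^2)$ by Proposition \ref{prop:corr}.
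\end{proof}

\begin{remark}\label{rem}
There are three reasons why \eqref{printed} differs from \eqref{main}. Two are slips in \cite{CM}: the operator $T_0(\tau_0)=-L^{-1}\Delta$ is written without its minus sign, and a factor $\tau_0$ is dropped when the denominator is simplified. Repairing them replaces $N$ by $\bar n+1-2\tau_0^2\bar n\langle L^{-1}\phi,\phi\rangle$, which is less than $\bar n+1$. The third is that \cite[Theorem 1]{CM} tests the perturbation against $\phi$, where an eigenfunction of the adjoint is required. The $L^2$ adjoint of $T_0(\tau_0)$ is $-\Delta L^{-1}$, and its eigenfunction is $-\Delta\phi$. Proposition \ref{prop:example} shows that repairing only the two slips is not enough.
\end{remark}

\section{The one dimensional case}
On an interval the correction can be computed in closed form. The following takes the place of \cite[Theorem 3]{CM}, and confirms the dependence on the fractional part of $1/\epsilon$ observed there.
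\begin{corollary}
Under the hypotheses of Theorem \ref{thm} with $D=(0,1)$,
\[
\tau_\epsilon=\tau_0-\epsilon\,\frac{\beta'(1/\epsilon)\,\phi''(1)^2-\beta'(0)\,\phi''(0)^2}{(\bar n-1)K}+O(\epsilon^2).
\]
\end{corollary}
\begin{proof}
On an interval $\|\eta\|_{H^1}\le C(\|\eta\|+\|\eta''\|)$. By \eqref{osc1}, estimate \eqref{osc2} then holds with $\epsilon$ in place of $\epsilon^{1/2}$, and hence so does \eqref{eta}. Thus \eqref{identity} gives
\[
S_\epsilon=\langle m_\epsilon v_0,v_0\rangle+O(\epsilon^2)=\epsilon\big[\beta'(x/\epsilon)v_0^2\big]_0^1-2\epsilon\langle(\beta')_\epsilon v_0,v_0'\rangle+O(\epsilon^2).
\]
The last pairing is $O(\epsilon)$ by \eqref{osc1}, and $v_0=\phi''/(\tau_0(\bar n-1))$ at the endpoints. Now apply \eqref{shift}.
\end{proof}

\section{Conclusions}
The first order expansion of a simple transmission eigenvalue follows from the identity \eqref{identity} and Lemma \ref{lem:osc}. The boundary corrector enters only through its definition, and it is to be tested against $-\Delta\phi$. We have not addressed the limit of $\theta_\epsilon$ for $d\ge2$, a question raised in \cite{CM}; see \cite{Mo26} for recent work on its second order analogue.

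\section{Appendix: Technical complements}
\subsection{The elliptic estimate on $C^2$ domains}\label{app:reg}
We verify \eqref{reg} by Nirenberg's difference quotients, after flattening the boundary by a mollified graph as in \cite[Chapter 14]{MS}. We may take $u$ real and $\|\Delta^2u\|_{H^{-1}}=1$, so that $\|u\|_{H^2}\le C$. All memberships below hold with norms bounded by a constant.

The commutator of $\Delta^2$ with a smooth cutoff maps $H^2$ to $H^{-1}$, so we may localize. Interior pieces are handled by the Fourier transform. Suppose then that $u$ is supported in a small ball where $D$ is given by $x_d>\varphi(x')$, with $\varphi\in C^2_c(\mathbb R^{d-1})$ and $\nabla\varphi$ small. With a mollifier $\omega$, change variables by
\[
x=\Phi(y)=\Big(y',\ y_d+\int\varphi(y'-y_ds)\,\omega(s)\,ds\Big),\qquad y_d>0 .
\]
Then $\nabla\Phi$ is close to the identity, and $\nabla^2\Phi$ and $y_d\nabla^3\Phi$ are bounded. In particular $H^1$, $H^1_0$ and $H^2_0$ are preserved. With $J=\det\nabla\Phi$ and summation over repeated indices, the Laplacian becomes
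\[
A=J^{-1}\partial_i(Ja^{ij}\partial_j)=a^{ij}\partial_i\partial_j+a^i\partial_i .
\]
Here $J$ and $a^{ij}$ are bounded and Lipschitz, $Ja^{dd}$ is bounded below, and $|a^i|+y_d|\nabla a^i|\le C$. The equation reads $\int JAu\,A\psi=\ell(\psi)$ for $\psi\in H^2_0$, with $\ell\in H^{-1}$.

Let $\delta_h$ be a difference quotient in a direction $y_k$, $k<d$. By Hardy's inequality $\|\nabla\psi/y_d\|\le2\|\nabla^2\psi\|$, the commutators of $\delta_h$ with $A$ and with $JA$ are bounded from $H^2_0$ to $L^2$, uniformly in $h$. Taking $\psi=\delta_{-h}\delta_hu$ therefore gives
\[
\|\delta_hu\|_{H^2}^2\le C\int J|A\delta_hu|^2\le C\|\delta_hu\|_{H^2},
\]
where the first inequality is the coercivity of $\Delta^2$ in the original variables. Hence $p=Au$ satisfies $\partial_kp\in L^2$ for $k<d$.

The equation $\partial_i(Ja^{ij}\partial_jp)=\ell$ shows that $\partial_i\partial_j(Ja^{ij}p)\in H^{-1}$. Every term of this sum with $(i,j)\ne(d,d)$ contains a tangential derivative, and so lies in $H^{-1}$. It follows that $\xi=\partial_d(Ja^{dd}p)$ and all its first derivatives lie in $H^{-1}$. Lions' lemma \cite[Chapter III, Theorem 3.2]{DL} states that then $\xi\in L^2$, with $\|\xi\|\le C(\|\xi\|_{H^{-1}}+\|\nabla\xi\|_{H^{-1}})$. Thus $p\in H^1$, which is \eqref{reg}.

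\subsection{A counterexample to formula (\ref{printed})}\label{app:example}
This subsection is not used in the proof of Theorem \ref{thm}.
\begin{proposition}\label{prop:example}
Let $D$ be the unit disk and $n(y)=\bar n+\cos2\pi y_1$. For suitable $\bar n>5$ there is an algebraically simple homogenized eigenvalue $\tau_0$, with smooth eigenfunction and $N\ne0$, for which \eqref{printed} fails. It still fails if $N$ is replaced by any nonzero number not exceeding $\bar n+1$.
\end{proposition}
\begin{proof}
\emph{The eigenvalue.} For $\sigma\ge0$ let $\lambda$ be the lowest eigenvalue of $\Delta^2\phi+\sigma\phi=-\lambda\Delta\phi$ in $H^2_0(D)$. For $\sigma=0$ this is the buckling problem. There $\lambda=j^2$ is simple, where $j\approx3.83$ is the first positive zero of the Bessel function $J_1$. The eigenfunction is $\phi_0=J_0(jr)-J_0(j)$, and $\|\nabla\phi_0\|^2=\frac12j^2\|\phi_0\|^2$. For small $\sigma>0$ the eigenvalue remains simple. Its normalized eigenfunction $\phi$ is therefore radial, and it is smooth and tends to $\phi_0/\|\phi_0\|$ in $C^2(\overline D)$ as $\sigma\to0$. In particular $\Delta\phi$ is a nonzero constant on $\partial D$.

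Define $\tau_0$ and $\bar n$ by letting $\tau_0<\tau_0\bar n$ be the roots of $t^2-\lambda t+\sigma$. Then
\[
(\bar n-1)(L+\tau_0\Delta)=\Delta^2+\lambda\Delta+\sigma ,
\]
so $\tau_0$ is a simple transmission eigenvalue with eigenfunction $\phi$. As $\sigma\to0$ we have $\tau_0\to0$, $\tau_0\bar n\to j^2$ and $K/\bar n\to j^2/2$. Since $\lambda$ is the lowest eigenvalue and the first Dirichlet eigenvalue of the disk exceeds $5$, we have $L\ge-\tau_0\Delta\ge5\tau_0$ as forms. Hence $0<\frac35\bar n-3\le N\le\bar n-3$ for small $\sigma$. Fix such a $\sigma$, take $\tau=\tau_0$, and put $z=(T_\epsilon-T_0)\phi$.

\emph{The quantity $S_\epsilon$ is not $O(\epsilon^2)$.} For real $\tau$ the left side of \eqref{energy} is nonnegative, so \eqref{identity} gives $S_\epsilon\le\int_Dm_\epsilon v_0^2$. On $\partial D$ the function $v_0^2$ equals a constant $\alpha>0$. Two integrations by parts show that $\int_Dm_\epsilon(v_0^2-\alpha)=O(\epsilon^2)$. Therefore
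\[
S_\epsilon\le\alpha\int_D\cos(2\pi x_1/\epsilon)\,dx+O(\epsilon^2)=\alpha\epsilon J_1(2\pi/\epsilon)+O(\epsilon^2).
\]
By the large argument asymptotics of $J_1$, we get $\liminf_{\epsilon\to0}\epsilon^{-3/2}S_\epsilon<0$.

\emph{The two numerators are proportional.} Choose $\mu$ so that the radial function $\psi=L^{-1}\phi-\mu\phi/\tau_0$ has $\Delta\psi=0$ on $\partial D$. Then $L\psi=\phi+\mu\Delta\phi$, and $q=P\psi/(\bar n-1)$ is smooth and vanishes on $\partial D$. Applying \eqref{identity} with $f=\phi$ and $-\Delta g=L\psi$ gives
\begin{equation}\label{prop}
\langle z,\phi\rangle-\mu S_\epsilon=\langle m_\epsilon v_\epsilon^\phi,q\rangle .
\end{equation}
Let $\zeta\in C_0^\infty(D)$ equal $1$ where $\rho\ge\epsilon$, with $|\nabla^k\zeta|\le C\epsilon^{-k}$ for $k\le2$, and put $\chi=\epsilon^2\zeta\beta_\epsilon q$. Since $q=O(\epsilon)$ where $\rho<\epsilon$, we have pointwise
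\[
m_\epsilon q=P\chi-2\epsilon(\nabla\beta)_\epsilon\cdot\nabla q+O(\epsilon)\mathbf 1_{\{\rho<\epsilon\}}+O(\epsilon^2).
\]
Paired with $v^\phi_\epsilon$, each term on the right is $O(\epsilon^2)$. For the first we use \eqref{system}, and for the second \eqref{key}. For the third we use $\int_{\{\rho<\epsilon\}}|v^\phi_\epsilon|\le C\epsilon$, which follows from \eqref{eta}. So \eqref{prop} is $O(\epsilon^2)$, and Proposition \ref{prop:corr} gives $\epsilon\langle\theta_\epsilon,\phi\rangle=\mu S_\epsilon+O(\epsilon^2)$.

\emph{Comparison.} An eigenvalue satisfying \eqref{printed} tends to $\tau_0$, so it is the one in Theorem \ref{thm}. By \eqref{shift} and the last two steps, \eqref{printed} then forces $N=\mu K$. It remains to compute $\mu$ as $\sigma\to0$. We have $L^{-1}=(\bar n-1)(\Delta^2+2\tau_0\Delta+\sigma)^{-1}$ and $\tau_0(\bar n-1)\to j^2$. The solution of $\Delta^2\Psi=\phi_0$ in $H^2_0(D)$ is $\Psi=j^{-4}\phi_0-J_0(j)(1-r^2)^2/64$. Hence
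\[
\mu\to j^2\,\frac{\Delta\Psi}{\Delta\phi_0}\Big|_{r=1}=\frac1{j^2}+\frac18,\qquad
\frac{\mu K}{\bar n}\to\frac12+\frac{j^2}{16}>1 .
\]
Since $\bar n\to\infty$, we have $\mu K>\bar n+1$ if $\sigma$ was chosen small enough. This proves both assertions.
\end{proof}

\end{document}
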